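\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bor}{\mathfrak{b}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Nc}{\mathscr{N}}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{Mishchenko-Fomenko algebras and lines in orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B20, 17B08, 14M10}
\keywords{Mishchenko-Fomenko algebra, regular sequence, adjoint orbit,
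isotropic subspace}

\begin{document}

\begin{abstract}
We give a short proof of Moreau's theorem that the shifts, along any regular
element, of the basic invariants of a complex reductive Lie algebra form a
regular sequence. Their common zeros are the directions of the lines through
that element in the closure of its orbit. These directions form an isotropic
cone, because a polynomial of degree at most one with a double root is zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex reductive Lie algebra of rank $\ell$, and let $G$ be its
adjoint group. We fix a nondegenerate invariant symmetric bilinear form
$(~|~)$ on $\g$ and use it to view $S(\g)$ as $\C[\g]$. Choose homogeneous free
generators $p_1,\ldots,p_\ell$ of $S(\g)^G$, of degrees $d_1,\ldots,d_\ell$.
The sum of these degrees is the dimension of a Borel subalgebra:
$$b:=d_1+\cdots+d_\ell=\tfrac12(\dim\g+\ell).$$
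For $\xi\in\g$, write $\g^\xi$ and $G^\xi$ for its centralizers in $\g$ and $G$,
and $D_\xi$ for the derivative in the direction $\xi$. The element $\xi$ is
\emph{regular} if $\dim\g^\xi=\ell$. The \emph{Mishchenko-Fomenko algebra}
$\F_\xi(\g)$, introduced in \cite{MF}, is the subalgebra of $S(\g)$ generated by
the $b$ homogeneous polynomials
\begin{equation}\label{eq:gen}
D_\xi^j(p_i),\qquad 1\leq i\leq\ell,\quad 0\leq j\leq d_i-1.
\end{equation}

Panyushev and Yakimova discuss in \cite[Remark 3.4]{PY} whether \eqref{eq:gen}
is a regular sequence. This matters in representation theory: by \cite{FO}, it
makes $U(\g)$ a free module over the quantization of $\F_\xi(\g)$ constructed in
\cite{Ryb,FFT}. The answer is as follows.

\begin{Th}[Moreau \cite{Mo}]\label{Th:main}
Let $\xi$ be any regular element of $\g$. Then \eqref{eq:gen} is a regular
sequence in $S(\g)$, and it generates $\F_\xi(\g)$ freely. Moreover, $S(\g)$ is a
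free $\F_\xi(\g)$-module, so that the morphism
$\sigma\colon\g\to\Spec\F_\xi(\g)\cong\C^b$ is faithfully flat.
\end{Th}

The case of a regular semisimple element of $\mathfrak{sl}_n(\C)$ goes back to
Ovsienko \cite{Ov}. Moreau's proof starts from the theorem of Charbonnel and
Moreau on the nilpotent bicone \cite{CM}, which rests on jet schemes and motivic
integration. This settles the case where $\xi$ is nilpotent. The other regular
elements are then reached by semicontinuity along Kostant's slice.

The purpose of this note is to give a direct proof. The zero set of
\eqref{eq:gen} consists of the $x$ such that $\xi+\C x$ lies in the closure of
the orbit $G.\xi$ (compare \cite[Theorem 1.8]{CR}). We show that this set is
isotropic in the symplectic vector space $T_\xi(G.\xi)$, which gives exactly the
required bound on its dimension.

The closest earlier result of this kind is due to Kwon \cite[Theorem 1.1]{Kw}.
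It is the same isotropy statement for nilpotent orbits, in the language of
contact geometry, and is obtained from the Jacobson-Morozov resolution and the
deformation theory of rational curves. It could replace \cite{CM} in the first
step of Moreau's proof. Its model is the theory of lines on contact manifolds,
and the device of playing a double zero against degree one comes from there; see
Kebekus \cite[Proposition 4.1]{Ke}. The idea of extending a generically defined
family of Borel subalgebras over a complete curve is borrowed from the study of
the global nilpotent cone, as in \cite{Gi}.

Our contribution is to obtain the isotropy from a single bilinear identity,
formula \eqref{eq:key} below, which does not require $\xi$ to be nilpotent, and
to apply it to Theorem~\ref{Th:main}. All regular elements of all reductive Lie
algebras are thus treated at once. There is no resolution of singularities, no
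deformation theory and no degeneration to the nilpotent case, and none of the
results discussed above is used. The inputs are two classical facts of Kostant
on regular elements, the extension of rational maps in codimension one, and the
Cohen-Macaulay property of polynomial rings.

Section~\ref{sec:lines} contains the isotropy statement, and
Theorem~\ref{Th:main} is deduced from it in Section~\ref{sec:proof}.
Section~\ref{sec:bicone} is a complement: we recover there the theorem on the
nilpotent bicone on which the original proof was based.

\section{Lines in orbit closures}\label{sec:lines}

Let $\xi\in\g$ and $\Oc:=G.\xi$. The orbit $\Oc$ is smooth and open in its
closure $\overline{\Oc}$. Its tangent space at $y$ is $T_y\Oc=[\g,y]\subset\g$,
and the Kirillov-Kostant symplectic form $\omega$ on $\Oc$ is given by
\begin{equation}\label{eq:omega}
\omega_y([a,y],w)=(a\,|\,w),\qquad a\in\g,\ w\in T_y\Oc.
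\end{equation}
In particular, $\omega_y([a_1,y],[a_2,y])=(y\,|\,[a_1,a_2])$.

\begin{Def}
The \emph{cone of lines} at $\xi$ is the closed subset
$$\Cc_\xi:=\{x\in\g \;|\; \xi+tx\in\overline{\Oc}\text{ for all }t\in\C\}$$
of $\g$, with its reduced structure.
\end{Def}

We shall use the standard fact that a rational map from a smooth irreducible
variety to a projective variety is a morphism outside a closed subset of
codimension at least two \cite[Ch.~II, \S3.1]{Sh}.

\begin{Pro}\label{Pro:lines}
Suppose that $G^\xi$ normalizes a parabolic subalgebra $\p$ of $\g$ such that
$(\xi\,|\,[\p,\p])=0$. Then the tangent space at a general point of any
irreducible component of $\Cc_\xi$ is an isotropic subspace of
$(T_\xi\Oc,\omega_\xi)$. In particular,
$$\dim\Cc_\xi\leq\tfrac12\dim\Oc.$$
\end{Pro}

\begin{proof}
Let $P$ be the normalizer of $\p$ in $G$. As $G^\xi\subset P$, there is an
equivariant morphism
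$$\pi\colon\Oc\longrightarrow G/P,\qquad g.\xi\longmapsto gP.$$
It satisfies $d\pi_y([a,y])=a\cdot\pi(y)$, where the dot denotes the
infinitesimal action of $\g$ on $G/P$. Thus $\ker d\pi_\xi=[\p,\xi]$, and this
subspace is isotropic since $(\xi\,|\,[\p,\p])=0$. By equivariance,
$\ker d\pi_y$ is isotropic for every $y\in\Oc$.

Let $Z$ be the smooth locus of an irreducible component of $\Cc_\xi$. The pairs
$(z,t)\in Z\times\C$ with $\xi+tz\in\Oc$ form an open set containing
$Z\times\{0\}$, so we have a rational map
$$\varphi\colon Z\times\PP^1\dashrightarrow G/P,\qquad
(z,t)\longmapsto\pi(\xi+tz).$$
Its indeterminacy locus has dimension less than $\dim Z$. Hence, for general
$x\in Z$, the map $\varphi$ is a morphism in a neighborhood of
$\{x\}\times\PP^1$. Fix such an $x$, and let $u_1,u_2\in T_xZ$.

Let $J$ be the open neighborhood of $0$ in $\C$ on which $y=y(t):=\xi+tx$ lies
in $\Oc$. Differentiating $z\mapsto\xi+tz$ at $x$ gives
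\begin{equation}\label{eq:diff}
tu_i\in T_y\Oc\quad\text{and}\quad d\pi_y(tu_i)=d\varphi_{(x,t)}(u_i,0),
\qquad t\in J.
\end{equation}
So $u_i\in T_y\Oc$ for $t\in J\setminus\{0\}$, and also for $t=0$ because $T\Oc$
is closed in $\Oc\times\g$. We therefore have a regular function
$$\psi(t):=\omega_{y(t)}(u_1,u_2)$$
on $J$, and we must show that $\psi(0)=0$.

Let $t_0\in\PP^1$. The map $t\mapsto d\varphi_{(x,t)}(u_i,0)$ is a regular
section, over the whole of $\PP^1$, of the pullback of $T(G/P)$ by
$\varphi(x,\cdot)$. Since $G/P$ is homogeneous, this bundle is a quotient of the
trivial bundle with fiber $\g$. So there are $\g$-valued rational functions
$a_1,a_2$ of $t$, \emph{regular at $t_0$}, such that
$$d\varphi_{(x,t)}(u_i,0)=a_i(t)\cdot\varphi(x,t).$$
By \eqref{eq:diff}, for general $t$ both vectors $tu_i-[a_i,y]$ belong to the
isotropic subspace $\ker d\pi_y$. Expanding
$\omega_y(tu_1-[a_1,y],\,tu_2-[a_2,y])=0$ with the help of \eqref{eq:omega}, we
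obtain an equality of rational functions of $t$:
\begin{equation}\label{eq:key}
t^2\psi(t)=t\,(a_1\,|\,u_2)-t\,(a_2\,|\,u_1)-(\xi+tx\,|\,[a_1,a_2]).
\end{equation}
The right-hand side is regular at $t_0$ if $t_0\in\C$, and has at most a simple
pole there if $t_0=\infty$. The left-hand side does not depend on $t_0$. Hence
$t^2\psi(t)$ is a polynomial of degree at most one. It vanishes to order at
least two at $0$, since $\psi$ is regular at $0$. Therefore $\psi=0$.
\end{proof}

\begin{Rem}
The line $\xi+\C x$ may leave $\Oc$. Formula \eqref{eq:key} shows that
$t^2\psi(t)$ has no pole at the points where it does. This is an explicit form,
along a line, of the computation by which one extends $\omega$ to a resolution
of a nilpotent orbit closure \cite{Pa}.
\end{Rem}

\section{Proof of Theorem \ref{Th:main}}\label{sec:proof}

Let $\xi$ be regular, so that $\Oc=G.\xi$ has dimension
$\dim\g-\ell=2(\dim\g-b)$. We need two results of Kostant \cite{Ko}:
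\begin{enumerate}
\item[(K1)] $\overline{\Oc}=\{y\in\g\;|\;p_i(y)=p_i(\xi)\text{ for }
i=1,\ldots,\ell\}$;
\item[(K2)] the centralizer $G^\xi$ of $\xi$ in the adjoint group is connected.
\end{enumerate}

By homogeneity and Taylor's formula,
$$p_i(\xi+tx)=p_i(\xi)+\sum_{j=0}^{d_i-1}\frac{t^{d_i-j}}{j!}\,D_\xi^j(p_i)(x).$$
In view of (K1), the zero set of the polynomials \eqref{eq:gen} is thus
$\Cc_\xi$.

Let $\bor$ be a Borel subalgebra containing $\xi$. Its derived algebra
$[\bor,\bor]$ is orthogonal to $\bor$, hence to $\xi$. Moreover $\ad\xi$ maps
$\bor$ into $[\bor,\bor]$, which has codimension $\ell$ in $\bor$. So
$\bor\cap\g^\xi$ has dimension at least $\ell$, that is, $\g^\xi\subset\bor$. By
(K2), $G^\xi$ normalizes $\bor$. Proposition~\ref{Pro:lines} applies with
$\p=\bor$ and yields
$$\dim\Cc_\xi\leq\dim\g-b.$$
A polynomial ring is Cohen-Macaulay, so $b$ homogeneous polynomials of positive
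degree whose zero set has codimension at least $b$ form a regular sequence, in
any order \cite[\S17]{Mat}. This proves that \eqref{eq:gen} is a regular
sequence.

The other assertions follow by a standard argument, which we recall. Denote the
polynomials \eqref{eq:gen} by $f_1,\ldots,f_b$, and let $H$ be a graded
complement in $S(\g)$ to the ideal they generate; note that $1\in H$. Give the
indeterminate $T_k$ the degree of $f_k$. The graded linear map
$$\C[T_1,\ldots,T_b]\otimes H\longrightarrow S(\g),\qquad
Q\otimes h\longmapsto Q(f_1,\ldots,f_b)\,h,$$
is surjective, by induction on the degree. As the sequence is regular, the
Hilbert series of $H$ is that of $S(\g)$ multiplied by
$\prod_k(1-q^{\deg f_k})$. The source and the target therefore have the same
Hilbert series, and the map is bijective. So the $f_k$ are algebraically
independent, and $S(\g)\cong\F_\xi(\g)\otimes H$ is a nonzero free
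$\F_\xi(\g)$-module, hence a faithfully flat one. \qed

\section{The nilpotent bicone}\label{sec:bicone}

Let $\Nc$ be the nilpotent cone, that is, the zero set of $p_1,\ldots,p_\ell$.
It is a finite union of orbits. The \emph{nilpotent bicone} is the subscheme of
$\g\times\g$ cut out by the $b+\ell$ coefficients of the $p_i(x+ty)$, viewed as
polynomials in $t$. Its points are the pairs whose linear span lies in $\Nc$.
The next statement is the one from which Theorem~\ref{Th:main} is derived in
\cite{Mo}. It follows from the nilpotent case of Proposition~\ref{Pro:lines},
which is the case covered by \cite{Kw}.

\begin{Co}[Charbonnel-Moreau \cite{CM}]
Each irreducible component of the nilpotent bicone has dimension $3(b-\ell)$,
and both projections map it onto $\Nc$. In particular, the nilpotent bicone is a
complete intersection in $\g\times\g$.
\end{Co}

\begin{proof}
Let $Y$ be an irreducible component. Its dimension is at least
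$2\dim\g-(b+\ell)=3(b-\ell)$, and it is stable under the connected group
$G\times\mathrm{GL}_2(\C)$. Scaling the second coordinate shows that the image
of $Y$ under the first projection is $\{x\;|\;(x,0)\in Y\}$. This image is thus
a closed irreducible $G$-stable subset of $\Nc$, so it is the closure of an
orbit $G.e$. If $(e,y)\in Y$, then $(e+ty,y)\in Y$ for all $t$, whence
$y\in\Cc_e$. Consequently $\dim Y\leq\dim G.e+\dim\Cc_e$.

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple (take $h=0$ if $e=0$), and let $\p$
be the sum of the eigenspaces of $\ad h$ with nonnegative eigenvalues. This
parabolic subalgebra depends only on $e$ \cite[\S3.8]{CMG}, so $G^e$ normalizes
it. It is orthogonal to $e$ because $[h,e]=2e$. Proposition~\ref{Pro:lines} now
gives
$$3(b-\ell)\leq\dim Y\leq\tfrac32\dim G.e\leq\tfrac32(\dim\g-\ell)=3(b-\ell).$$
Hence $\dim Y=3(b-\ell)$ and $e$ is regular, so that $\overline{G.e}=\Nc$ by
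(K1). The assertion on the second projection follows by symmetry.
\end{proof}

\end{document}
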